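\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\FEPR}{\textsc{FEPR}}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\Top}{\mathrm{Top}}

\begin{document}

\title{Planar Straight-line Realizations of 2-Trees:\\ Three Edge Lengths, Maximal Outerplanar Graphs, and Short Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the \textsc{Fixed Edge-Length Planar Realization} problem (\FEPR), one is given a graph with a positive length on each edge and has to decide whether it has a crossing-free straight-line drawing with these lengths. Alegr\'ia, Borrazzo, Da Lozzo, Di Battista, Frati, and Patrignani proved that, for $2$-trees, the problem is NP-hard with four distinct lengths and linear-time solvable with two. They left open the case of three lengths, the case of maximal outerplanar graphs, and the existence of an FPT algorithm in the length of the longest path.

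We answer all three questions. We show that \FEPR{} is NP-complete for $2$-trees with lengths in $\{1,4,7\}$, even if each edge lies in at most three $3$-cycles. Conversely, we solve \FEPR{} in $O(n^3)$ time for all maximal outerplanar graphs, that is, for the $2$-trees in which each edge lies in at most two $3$-cycles. Thus, unless $\mathrm P=\mathrm{NP}$, neither of the two bounds in the hardness result can be lowered. Finally, we solve \FEPR{} in $2^{O(\ell)}n^3$ time for $2$-trees whose longest path has length $\ell$. The previous bound was $n^{O(4^\ell)}$.

\keywords{Graph realizations \and weighted 2-trees \and outerplanar graphs \and NP-completeness \and fixed-parameter tractability}
\end{abstract}

\section{Introduction}\label{sec:intro}

Prescribing the lengths of the edges is one of the most basic geometric constraints that can be put on a drawing. A \emph{weighted graph} is a graph $G=(V,E)$ together with a function $\lambda:E\to\mathbb R^+$. A \emph{planar realization} of it is a planar straight-line drawing in which every edge $e$ has length $\lambda(e)$. Deciding whether one exists is the \textsc{Fixed Edge-Length Planar Realization} problem (\FEPR). Eades and Wormald~\cite{ew} introduced the problem and proved it NP-hard. Cabello, Demaine, and Rote~\cite{cdr} extended the hardness to triconnected graphs with unit lengths, and Abel et al.~\cite{abel} proved that the unit-length problem is $\exists\mathbb R$-complete.

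For $2$-trees the problem is discrete: every $3$-cycle is rigid, and one only has to choose on which side of an edge each of them is drawn. Alegr\'ia et al.~\cite{source} proved that \FEPR{} is nevertheless NP-hard for $2$-trees with four distinct lengths, and they gave a linear-time algorithm for at most two lengths. For maximal outerplanar graphs, they obtained a linear-time algorithm when the dual tree is a path and a cubic-time algorithm when it is a caterpillar. They also gave an $n^{O(4^\ell)}$-time algorithm for $n$-vertex $2$-trees whose longest path has $\ell$ edges. Their paper ends with three questions: What is the complexity with three lengths? What is it for arbitrary maximal outerplanar graphs? Is there an FPT algorithm with parameter $\ell$? We are not aware of any later progress on them; other work on edge lengths in drawings of $2$-trees concerns the ratio between the longest and the shortest edge~\cite{bfl,set}.

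First, we prove that \FEPR{} is NP-complete for $2$-trees with three lengths (Section~\ref{sec:hard}). Second, we solve it in cubic time for every maximal outerplanar graph. Third, we solve it in $2^{O(\ell)}n^3$ time for every $2$-tree. The last two results come from a single algorithm (Section~\ref{sec:algo}), which is also FPT in the number of edges that lie in more than two $3$-cycles. Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:concl} lists what remains open.

Our reduction takes from~\cite{source} the idea of a rigid frame of equilateral triangles along which isosceles triangles push one another. The gadgets are different. Our algorithm, like the one for short paths in~\cite{source}, works bottom-up and processes the triangles on an edge in order of size. It also uses the classical dynamic program for polygon triangulation~\cite{klincsek}, in the form in which only the orientation of each triangle is checked. This form was used for self-overlapping curves by Shor and Van Wyk~\cite{svw}. Deducing global correctness from such local checks is a known technique; see, e.g.,~\cite{biedl,dlpt}.

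As in~\cite{source}, running times refer to the real RAM, with square roots, while the hardness result holds for Turing machines.

\section{Preliminaries}\label{sec:prelim}

\paragraph{2-trees.}
A \emph{$2$-tree} is built from a $3$-cycle by repeatedly \emph{attaching} a new vertex to an existing edge, that is, joining it to both ends of that edge. We use the following standard facts. The construction can be started from any $3$-cycle of the graph, and each step creates exactly one new $3$-cycle. A $2$-tree is biconnected. Deleting both ends of an edge $e$ leaves one connected component for each $3$-cycle containing $e$. We call an edge \emph{thick} if it lies in at least three $3$-cycles. The maximal outerplanar graphs on at least three vertices are exactly the $2$-trees with no thick edge.

\paragraph{Triangles in a planar realization.}
In a planar drawing, vertices are distinct points and edges meet only at common ends. We assume that every $3$-cycle satisfies the strict triangle inequality, since otherwise the instance is negative. The word \emph{triangle} denotes both a $3$-cycle and the closed region that it bounds.

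\begin{observation}\label{obs:nested}
In a planar realization, two triangles whose interiors intersect are nested. In particular, they are not congruent, and at each common vertex the angle of the inner triangle is contained in the angle of the outer one.
\end{observation}

\begin{proof}
Let $t$ and $t'$ be the triangles. The vertices of $t'$ that are not vertices of $t$ are pairwise adjacent, so they are all inside or all outside $t$. In the first case $t'\subset t$. In the second case the boundary of $t'$ avoids the interior of $t$, so $t\subset t'$. \qed
\end{proof}

\section{NP-hardness for 2-Trees with Three Edge Lengths}\label{sec:hard}

This section is devoted to the following theorem.

\begin{theorem}\label{th:hard}
\FEPR{} is NP-complete for weighted $2$-trees whose lengths belong to $\{1,4,7\}$, even if every edge lies in at most three $3$-cycles.
\end{theorem}

We reduce from a restriction of \textsc{Planar 3-SAT} that is NP-complete by Dahlhaus et al.~\cite{dahlhaus}. The input is a CNF formula $\phi$ whose variable-clause incidence graph $G_\phi$ is planar. Every clause has two or three literals. Every variable occurs in exactly three clauses, with one of its literals occurring twice and the other once. After renaming, the literal that occurs once is the negative one.

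\subsection{The auxiliary honeycomb representation}

Subdivide each edge of $G_\phi$ twice. If the graph is disconnected, chain its components together by \emph{dummy} edges between subdivision vertices, using each such vertex at most once. The result $G'$ is connected and planar, and has maximum degree three.

Tile the plane by equilateral triangles of side $7$, called \emph{cells}, with one side horizontal. Take also a regular hexagonal grid of side $70$, the \emph{honeycomb}, whose edges are parallel to the sides of the cells and whose vertices are centers of upward-pointing cells.

\begin{lemma}
A subgraph $X$ of the honeycomb that is a subdivision of $G'$ can be constructed in polynomial time.
\end{lemma}

\begin{proof}
A planar orthogonal grid drawing of polynomial area~\cite{tt} gives a subdivision of $G'$ in the square grid. The square grid is obtained from the honeycomb by contracting the horizontal edges. Undo the contractions, and keep a horizontal edge whenever both its ends are incident to used edges. Since all degrees are at most three, we again have a subdivision of $G'$. \qed
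\end{proof}

We call the edges of $X$ \emph{links}. Each edge of $G_\phi$ corresponds to a path of at least three links, its \emph{route}, which we direct from the variable to the clause. The \emph{strip} of a link is the union of the cells that it meets. Its \emph{rungs} are the sides of cells that it crosses.

\begin{lemma}\label{lem:strips}
The strips of two links with no common end are disjoint. The strips of two links with a common end intersect exactly in the cell centered at that end, and the path formed by the two links crosses three consecutive rungs that share a vertex.
\end{lemma}

\begin{proof}
Links with no common end are at distance at least $70$, and a strip lies within distance $7$ of its link. This proves the first claim.

For the second, rescale so that the common cell has vertices $A=(0,0)$, $B=(1,0)$, and $C=(1/2,\sqrt3/2)$. By symmetry, the links leave its center in directions $0^\circ$ and $120^\circ$. The other vertices of the first strip have the form $B+(j,0)$ or $C+(j,0)$ with $j\ge1$. Seen from the center, they are within $30^\circ$ of the direction of the link. The same holds for the second strip, so the strips share only the vertices $A,B,C$. The first link crosses $BC$ and then a rung incident to $B$. Rotating by $120^\circ$, the second link crosses $CA$ and then a rung incident to $C$. This last rung, $CA$, and $BC$ are consecutive and share $C$. \qed
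\end{proof}

\subsection{Overview of the reduction}

We construct a weighted $2$-tree $H_\phi$. Its \emph{frame} consists of the cells of the strips and has a unique planar realization. The rungs along each route carry isosceles triangles, called \emph{flaps}. Each flap can be drawn on either side of its rung, and consecutive flaps exclude each other from the space between them. Thus, if the first flap of a route is not in the cell of the variable, then the last one is in the cell of the clause. The cell of a variable can hold the flaps of either literal, but not of both. The cell of a clause can hold any proper subset of its flaps. The frame of a $2$-tree cannot follow the cycles of $X$, so we break them by \emph{gap gadgets}, across which flaps still interact.

Besides the cells, we use three shapes:
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
shape & sides & smallest angle & bounds\\ \hline
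flap & $7,4,4$ & $\alpha=\arccos(7/8)$ & $28^\circ<\alpha<29^\circ$\\
fin & $4,4,1$ & $\beta=\arccos(31/32)$ & $14^\circ<\beta<15^\circ$\\
tall triangle & $7,7,4$ & $\gamma=\arccos(41/49)$ & $33^\circ<\gamma<34^\circ$
\end{tabular}
\end{center}

\subsection{Description of the gadgets}

\paragraph{Flaps and fins.}
A \emph{flap on} an edge $pq$ of length $7$ is a triangle $pqx$, where $x$ is a new vertex and $|px|=|qx|=4$. A \emph{fin at $p$} of this flap is a triangle $pxy$, where $y$ is a new vertex, $|py|=4$, and $|xy|=1$. The fin is drawn \emph{inward} if $y$ and $q$ are on the same side of the line $px$, and \emph{outward} otherwise. Fins at $q$ are defined symmetrically. A flap is \emph{bare} if it has no fin, \emph{armed at $p$} if it has two fins at $p$, and \emph{switching} if it has one fin at $p$ and one at $q$. A flap on a side of a frame triangle is \emph{in} that triangle if the two are drawn on the same side of their common edge.

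\begin{lemma}\label{lem:conflict}
The following hold in every planar realization.
\begin{enumerate}[(a)]
\item A flap armed at $p$ has an outward fin at $p$. A switching flap has an outward fin.
\item If flaps on the sides $pq$ and $pr$ of a cell are both in that cell, then neither has an outward fin at~$p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two inward fins at $p$ would coincide. If both fins of a switching flap were inward, their angles at $x$ would sum to $180^\circ-\beta$, which exceeds the angle $180^\circ-2\alpha$ of the flap at $x$. So they would overlap, contradicting Observation~\ref{obs:nested}.

(b) Measure angles at $p$ from $pq$ towards $pr$. An outward fin at $p$ of the flap on $pq$ occupies $[\alpha,\alpha+\beta]$, and the flap on $pr$ occupies $[60^\circ-\alpha,60^\circ]$. Since $\alpha<60^\circ-\alpha<\alpha+\beta<60^\circ$, these intervals overlap without being nested, contradicting Observation~\ref{obs:nested}. The other case is symmetric. \qed
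\end{proof}

\begin{lemma}\label{lem:fit}
Let $S$ be a set of flaps on distinct sides of a cell $pqr$. Suppose that all of them are bare, except possibly for a flap on $pq$ that is armed at $p$ or switching. In this exceptional case, suppose also that $S$ has no flap on $pr$. Then $S$ and its fins can be drawn without crossings, with all the new vertices in the interior of the cell.
\end{lemma}

\begin{proof}
Let $o$ be the center of the cell. Since $\alpha<30^\circ$, each flap lies in the triangle spanned by its base and $o$, and it touches the boundary of that triangle only along the base. So the flaps do not cross.

In the exceptional case, draw one fin at $p$ outward and the other fin inward. The inward fin lies inside its flap, because $\beta<\alpha$ and $90^\circ-\beta/2<180^\circ-2\alpha$. The outward fin lies in the sector with center $p$, radius $4$, and angles $[\alpha,\alpha+\beta]$. It is therefore in the cell and meets its own flap only along their common edge. It avoids the triangle $qro$, whose distance from $p$ is $7/\sqrt3>4$. \qed
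\end{proof}

\paragraph{The gap gadget and the frame.}
Fix a spanning forest of $G_\phi$. For every edge outside the forest, choose a link of its route that is neither the first nor the last, and modify the strip of this link as follows.

Take three consecutive rungs $qp$, $pp'$, $p'q'$, where $pp'$ is a side of the cell containing the midpoint of the link. Choose coordinates, possibly after a reflection, so that $q$, $p'$, and $q'$ are seen from $p$ in directions $120^\circ$, $60^\circ$, and $0^\circ$. Let $o$ be the midpoint of $pp'$. Let $r$ be the point at distance $7$ from $p$ in direction $120^\circ-\gamma$, and let $r'$ be the reflection of $r$ through $o$. Replace the two cells $pqp'$ and $pp'q'$ by the tall triangles $pqr$ and $p'q'r'$. Put bare flaps on $pq$, $pr$, $p'r'$, and $p'q'$.

The gadget is centrally symmetric about $o$. The lines $pr$ and $p'r'$ are parallel, at distance $7\sin(60^\circ-\gamma)>3$. The open slab between them separates the two remaining halves of the strip, together with their tall triangles. We call the part of this slab within distance $7$ of $p$ or $p'$ the \emph{gap}. The tall triangles and the gap are within distance $14$ of the midpoint of the link, which is at distance at least $35$ from every other link. So they meet no other strip and no other gap gadget.

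The \emph{frame} is formed by the remaining cells of all the strips and by the tall triangles.

\begin{lemma}\label{lem:frame}
The frame is a maximal outerplanar graph, and the drawing just described is its only planar realization up to rigid motions and reflections.
\end{lemma}

\begin{proof}
Removing the chosen links from $X$ leaves a tree. So the frame triangles are glued along rungs in the pattern of a tree, with at most two triangles on each edge. By Lemma~\ref{lem:strips} and the discussion above, they have no intersections other than those due to this gluing. Hence the frame is a $2$-tree with no thick edge, and the drawing is planar.

For uniqueness, it suffices to show that two frame triangles with a common edge cannot be on the same side of it. By Observation~\ref{obs:nested}, they would be nested. Two cells are congruent. A tall triangle shares an edge only with a cell, and at the ends of that edge it has angles $\gamma<60^\circ$ and $90^\circ-\gamma/2>60^\circ$. So nesting is impossible. \qed
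\end{proof}

\paragraph{The variable gadget.}
Let $pqr$ be the cell centered at a variable, where $pq$ is the side crossed by the route of the negative occurrence. Put a flap armed at $p$ on $pq$, a bare flap on $pr$, and a flap armed at $q$ on $qr$.

\begin{lemma}\label{lem:variable}
In a planar realization, if the flap on $pq$ is in the cell, then the other two are not. Conversely, the cell can hold either the flap on $pq$ or both the other flaps, with their fins, without crossings.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:conflict} at $p$ and at $q$. The converse follows from Lemma~\ref{lem:fit}, with $q$ in the role of $p$ in the second case. \qed
\end{proof}

\paragraph{The clause gadget.}
Let $pqr$ be the cell centered at a clause. If the clause has three literals, put a switching flap on $pq$ and bare flaps on $pr$ and $qr$. If it has two, let $pq$ and $pr$ be the sides crossed by its routes, and put a flap armed at $p$ on $pq$ and a bare flap on $pr$.

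\begin{lemma}\label{lem:clause}
In a planar realization, some flap of the gadget is not in the cell. Conversely, the cell can hold any proper subset of these flaps, with their fins, without crossings.
\end{lemma}

\begin{proof}
The flap on $pq$ has an outward fin at a vertex that it shares with another flap of the gadget. So the first claim follows from Lemma~\ref{lem:conflict}. Every proper subset satisfies the hypothesis of Lemma~\ref{lem:fit}, possibly after exchanging $p$ and $q$. \qed
\end{proof}

\paragraph{The transmission gadget.}
Consider a sequence $e_0,\dots,e_m$ of consecutive rungs of a route in which $e_0$ and $e_m$ already carry flaps and the other rungs do not; the deleted rung $pp'$ of a gap gadget is not part of any such sequence. A route has two such sequences if it has a gap gadget, and one otherwise. Let $v_i$ be the common vertex of $e_i$ and $e_{i+1}$. The sequence passes from one link to another, so by Lemma~\ref{lem:strips} there is an index $1\le j\le m-1$ with $v_{j-1}=v_j$. Put on $e_i$ a flap armed at $v_{i-1}$ if $1\le i\le j$, and armed at $v_i$ if $j\le i\le m-1$. Then, for every $0\le i<m$, one of the flaps on $e_i$ and $e_{i+1}$ is armed at $v_i$.

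This completes the construction of $H_\phi$. List the flaps of a route from the variable to the clause. Any two consecutive ones face a common \emph{room}, which is a cell, a tall triangle, or a gap. A flap is \emph{forward} if it is drawn on the side of the next room, and \emph{backward} otherwise. For the last flap, the cell of the clause plays the role of the next room.

\begin{lemma}\label{lem:route}
In a planar realization, if the first flap of a route is forward, then so is the last. Conversely, every room can hold either one of its two flaps, with its fins, without crossings.
\end{lemma}

\begin{proof}
For the first claim, we show that the two flaps of a room cannot both be drawn on its side. For a cell this follows from Lemma~\ref{lem:conflict}. In a tall triangle, the two flaps would overlap at their common vertex because $2\alpha>\gamma$, contradicting Observation~\ref{obs:nested}.

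In a gap, the flap on $pr$ occupies the directions $[120^\circ-\gamma-\alpha,\,120^\circ-\gamma]$ at $p$. Since $\gamma<60^\circ<\gamma+\alpha$, the direction $60^\circ$ of $o$ is interior to this interval. Since $|po|=7/2$, the projection of $o$ on $pr$ falls in the half closer to $p$. Hence $o$ is interior to the flap. By central symmetry, $o$ is also interior to the flap on $p'r'$, again contradicting Observation~\ref{obs:nested}.

For the converse, cells are covered by Lemma~\ref{lem:fit}. The flaps facing the other rooms are bare. They fit in a tall triangle because all its angles exceed $\alpha$, and they fit in a gap because their height is $\sqrt{15}/2<3$. \qed
\end{proof}

\subsection{Proof of the reduction}

\paragraph{Proof of Theorem~\ref{th:hard}.}
The graph $H_\phi$ is constructed in polynomial time. It is obtained from the frame by attaching vertices to edges, so it is a $2$-tree, and its lengths are $1$, $4$, and $7$. A frame edge lies in at most two frame triangles and one flap. Any other edge lies in at most one flap and two fins.

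Suppose that $H_\phi$ has a planar realization. By Lemma~\ref{lem:frame}, we may assume that the frame is drawn as described. Set a variable to false if and only if the first flap of the route of its negative occurrence is in the cell of the variable. By Lemma~\ref{lem:clause}, every clause has a route whose last flap is backward. By Lemma~\ref{lem:route}, the first flap of this route is also backward, that is, it is in the cell of the variable. If the occurrence is negative, the variable is false by definition. If it is positive, the variable is true by Lemma~\ref{lem:variable}. So the clause is satisfied.

Conversely, take a satisfying assignment. Draw all the flaps of a route backward if its literal is true, and forward otherwise. Every room receives exactly one flap. The cell of a variable receives the flaps of its true literal, and the cell of a clause receives a proper subset of its flaps. These regions have disjoint interiors, so Lemmas~\ref{lem:variable}--\ref{lem:route} give a planar realization.

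For membership in NP, guess the side on which each vertex is attached. In complex coordinates, a vertex attached to $uv$ is then placed at $u+\zeta(v-u)$, where $\zeta$ belongs to a fixed finite set of algebraic numbers. So all the coordinates lie in a fixed real number field and have representations with $O(n)$ bits. Planarity can thus be checked in polynomial time. \qed

\section{Maximal Outerplanar Graphs and 2-Trees with Short Longest Path}\label{sec:algo}

The result of this section is the following.

\begin{theorem}\label{th:algo}
There is an absolute constant $c$ with the following property. Let $G$ be an $n$-vertex weighted $2$-tree that has $\theta$ thick edges and whose longest path has $\ell$ edges, and let $k=\min\{\ell,\theta\}$. In $O(c^k n^3)$ time one can decide whether $G$ has a planar realization and, if so, construct one.
\end{theorem}

\begin{corollary}\label{cor:algo}
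\FEPR{} can be solved in $O(n^3)$ time for weighted maximal outerplanar graphs, and in $2^{O(\ell)}n^3$ time for weighted $2$-trees.
\end{corollary}

Together with Theorem~\ref{th:hard} and the linear-time algorithm for $2$-trees with at most two lengths~\cite{source}, this gives a complete classification.

\begin{corollary}
Fix positive integers $d$ and $m$, and consider the weighted $2$-trees with at most $d$ distinct lengths in which every edge lies in at most $m$ triangles. For these instances, \FEPR{} is solvable in polynomial time if $d\le2$ or $m\le2$, and it is NP-hard otherwise.
\end{corollary}

The proof of Theorem~\ref{th:algo} has three steps. We first express planarity as a separate condition on each face. We then show that the two sides of a subgraph hanging from an edge can be chosen independently once $O(k+1)$ bits are fixed. Finally, we encode the possible shapes of each side, of which there may be exponentially many, as the paths of a small acyclic digraph. Throughout, $\Oh(f)$ stands for $O(c^kf)$ with some absolute constant $c$.

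\subsection{Planarity as a condition on the faces}

Let $\rho$ be a triangle of maximum area. Fix a drawing of $\rho$, direct its edges counter-clockwise, and build $G$ starting from $\rho$. When a vertex $z$ is attached to a directed edge $e=(u,v)$, we call the new triangle $t$ a \emph{child} of $e$. We direct the new edges as $t^1=(u,z)$ and $t^2=(z,v)$, and call them the children of $t$. The children of $\rho$ are its three edges. This defines a rooted tree whose nodes are the edges and the triangles of $G$. An edge is thick if and only if it has at least two children. We order the children of each edge by non-decreasing area, breaking ties arbitrarily. For a node $x$ of the tree, $G_x$ is the subgraph formed by the edges in the subtree of $x$, and $n_x$ is the number of these edges.

A \emph{signing} $s$ gives a sign $+$ or $-$ to each triangle other than $\rho$. It determines a possibly non-planar drawing $\Gamma(s)$ with the prescribed lengths: a child of $e$ is drawn to the right of $e$ if its sign is $+$, and to the left otherwise. We have to decide whether some $\Gamma(s)$ is planar.

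Given $s$ and a sign $\sigma$, we define directed paths recursively:
\[
P^\sigma(t)=P^\sigma(t^1)\,P^\sigma(t^2),\qquad P^\sigma(\bot)=e,\qquad P^\sigma(e)=P^\sigma(a).
\]
Here $t$ is a child of $e$, the symbol $\bot$ stands for ``no child of $e$'', and $a$ is the last child of $e$ with sign $\sigma$, or $\bot$ if there is none. The path $P^\sigma(e)$ is obtained from $e$ by repeatedly replacing an edge by the other two edges of a child, and all the children used have sign $\sigma$. Thus, \emph{the drawing of $P^\sigma(e)$ is determined by the position of $e$, by $\sigma$, and by the path itself}. Whenever we treat a path as a candidate for $P^\sigma(e)$, it is drawn in this way.

The \emph{predecessor} of a child $t$ of $e$ is the last child of $e$ that precedes $t$ and has the same sign, or $\bot$ if there is none. Let $t$ have sign $\sigma$ and predecessor $t'$. The paths $P^\sigma(t')$ and $P^{-\sigma}(t)$ form a cycle $C(t)$, which we traverse by following the $+$ path forward and the $-$ path backward. Further, $C(\rho)$ is the cycle formed by the $-$ paths of the edges of $\rho$, traversed backward. Finally, $C_\infty$ is the cycle formed by their $+$ paths, traversed forward.

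These cycles are the faces of a plane embedding $\mathcal E(s)$, defined as follows. Start from $\rho$ and process the edges top-down. When processing $e$, insert its children from the last to the first, each so that it bounds a new inner face next to $e$, on the side given by its sign. Inserting $t$ replaces $e$ by $t^1t^2$ in the boundary of the face that was on that side of $e$. Comparing with the recursion above, we see that the face created by $t$ is eventually bounded by $C(t)$. Likewise, the two initial faces are eventually bounded by $C(\rho)$ and $C_\infty$. Each face lies to the right of its cycle.

A sequence of points $p_1,\dots,p_m$ is \emph{fillable} if $m=2$, or if there is an index $1<i<m$ such that $p_1,p_i,p_m$ is a non-degenerate clockwise triangle and both $p_1,\dots,p_i$ and $p_i,\dots,p_m$ are fillable. For $m\ge3$, this means that the abstract $m$-gon has a triangulation all of whose triangles are drawn clockwise. The notion therefore applies to cycles, regardless of the starting vertex. Every clockwise simple polygon is fillable.

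A drawn cycle is \emph{enclosable} if it can be cut, at vertices $h_0,h_1,\dots,h_m=h_0$ in this cyclic order, into fillable paths, so that the points $h_0,\dots,h_m$ first strictly increase and then strictly decrease in lexicographic order. Every counter-clockwise simple polygon is enclosable. Indeed, cut it at all its vertices on the boundary of its convex hull. Each resulting path is a single edge or bounds a pocket, which is a clockwise simple polygon.

\begin{lemma}\label{lem:faces}
The drawing $\Gamma(s)$ is planar if and only if $C_\infty$ is enclosable and $C(t)$ is fillable for every triangle $t$, including $\rho$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma(s)$ is planar, and insert its triangles in the order used for $\mathcal E(s)$. Consider the insertion of a child $t$ of $e=(u,v)$ into the current graph $H$. If the interior of $t$ met the drawing of $H$, it would contain a whole component of $H-\{u,v\}$. Such a component either is the third vertex of a later child of $e$, or contains all the vertices of $\rho$ other than $u$ and $v$. Then $t$ would properly contain a triangle of at least the same area, which is impossible. So $t$ bounds a new inner face next to $e$, and $\Gamma(s)$ has embedding $\mathcal E(s)$. Hence each $C(t)$ is a clockwise simple polygon, and $C_\infty$ is a counter-clockwise one.

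Conversely, suppose that the conditions hold. After a small shear, we may assume that the abscissae of $h_0,\dots,h_m$ strictly increase up to some $h_j$ and then strictly decrease. Triangulate the inner faces of $\mathcal E(s)$, and the fillable portions of $C_\infty$, using the given abstract triangulations. Take two points $S$ and $N$, far below and far above the drawing, with abscissa strictly between those of $h_0$ and $h_j$. Add the triangles $h_ih_{i+1}S$ for $i<j$ and $h_ih_{i+1}N$ for $i\ge j$. If $S$ and $N$ are far enough, these triangles are clockwise and $Q=h_0Sh_jN$ is a convex quadrilateral.

We now have a triangulated disk $D$, possibly with parallel edges, and a map $f:D\to\mathbb R^2$ that is affine on each triangle and extends $\Gamma(s)$. It preserves the orientation of every triangle, and it maps the boundary of $D$ bijectively to the boundary of $Q$. It suffices to show that $f$ is injective.

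Call a point \emph{generic} if it is not on the image of an edge. When we add up the boundaries of all the triangles, the inner edges cancel. By additivity of winding numbers, a generic point is covered by exactly one triangle if it is inside $Q$, and by none otherwise. In particular, $f(D)\subseteq Q$. Moreover, $f$ is an open map on the interior of $D$: the two triangles at an inner edge are drawn on opposite sides of it, and the angles around an inner vertex add up to a positive multiple of $360^\circ$. So the interior of $D$ is mapped to the interior of $Q$. If two interior points had the same image, then disjoint neighborhoods of them would both cover some generic point. That point would be covered by two triangles, a contradiction. \qed
\end{proof}

\subsection{Independence of the two sides of an edge}

For each edge $e$ we define a set $K(e)$ of triangles. If $e$ has no child, then $K(e)=\emptyset$. If $e$ has a single child $t$, then $K(e)=\{t\}$. If $e$ is thick and $t$ is its last child, then
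\[
K(e)=\{t\}\cup K(t^1)\cup K(t^2).
\]
Let $\theta_e$ be the number of thick edges of $G_e$. An immediate induction shows that
\begin{equation}\label{eq:K}
|K(e)|\le 1+2\theta_e,\quad\text{and $G_e$ contains a path with $|K(e)|+1$ edges between the ends of $e$.}
\end{equation}
In particular, $|K(e)|\le 2k+1$.

A \emph{type of $e$} is an assignment of signs to $K(e)$. A \emph{type of a child $t$} of $e$ is a triple $(\sigma,\tau_1,\tau_2)$, consisting of a sign for $t$ and of types for $t^1$ and $t^2$. Every edge and every child has $\Oh(1)$ types, and a signing induces a type on each of them. The type of the last child of $e$ determines the type of $e$. If $e$ is thick, the converse holds as well.

We now define, bottom-up, sets $\Pi^\sigma(e,\tau)$ of candidates for $P^\sigma(e)$, for each type $\tau$ of $e$. A \emph{typed child} $a$ of $e$ is a child $t$ together with a type $(\sigma',\tau_1,\tau_2)$. Set
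\[
\Pi^\sigma(a)=\{P_1P_2:\ P_1\in\Pi^\sigma(t^1,\tau_1),\ P_2\in\Pi^\sigma(t^2,\tau_2)\},\qquad \Pi^\sigma(\bot)=\{e\}.
\]
Let $a$ be a typed child with sign $\sigma$, and let $a'$ be either $\bot$ or an earlier typed child with sign $\sigma$. We say that $a'$ \emph{fits in} $a$ if some path of $\Pi^\sigma(a')$ and some path of $\Pi^{-\sigma}(a)$ form a fillable cycle. Here the two children are drawn on side $\sigma$ of $e$, and the cycle is traversed as in the definition of $C(t)$.

A \emph{labeling} of $e$ gives a type to each child of $e$, and hence to $e$. It is \emph{admissible} if the predecessor of each typed child fits in that child. Its \emph{$\sigma$-top} is its last typed child with sign $\sigma$, or $\bot$ if there is none. Let $\Top^\sigma(e,\tau)$ be the set of $\sigma$-tops of the admissible labelings that give type $\tau$ to $e$. Define
\begin{equation}\label{eq:Pi}
\Pi^\sigma(e,\tau)=\bigcup_{a\in\Top^\sigma(e,\tau)}\Pi^\sigma(a).
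\end{equation}
If $e$ has no child, the empty labeling is admissible, and both sets equal $\{e\}$.

Call a signing of the triangles below $e$ \emph{valid} if $C(t)$ is fillable for all these triangles $t$. The next lemma is the key to the algorithm.

\begin{lemma}\label{lem:indep}
Let $\tau$ be a type of an edge $e$. The pairs $(P^+(e),P^-(e))$ that arise from valid signings inducing the type $\tau$ are exactly the pairs in $\Pi^+(e,\tau)\times\Pi^-(e,\tau)$.
\end{lemma}

\begin{proof}
We use induction on $n_e$. The claim is trivial if $e$ has no child. A valid signing induces a labeling of $e$, and by induction $P^\sigma(t)\in\Pi^\sigma(a)$ for each of its typed children $a$, with triangle $t$, and each sign $\sigma$. So the labeling is admissible, and $P^\sigma(e)\in\Pi^\sigma(e,\tau)$.

Conversely, for each sign $\sigma$, let $P^\sigma\in\Pi^\sigma(a^\sigma)$ with $a^\sigma\in\Top^\sigma(e,\tau)$. We claim that a single admissible labeling has both tops $a^+$ and $a^-$. By symmetry, assume that $\tau$ gives the sign $+$ to the last child of $e$. If this is the only child, then $a^-=\bot$, and a labeling that witnesses $a^+$ works. Otherwise $e$ is thick, and $\tau$ determines the type of the last child. Then all the labelings of type $\tau$ have the same $+$-top, and a labeling that witnesses $a^-$ works.

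Fix this labeling. For each of its typed children, fix two paths witnessing that its predecessor fits in it. Each typed child $a$, say with triangle $t$ and sign $\sigma$, now receives exactly two paths. One belongs to $\Pi^{-\sigma}(a)$ and comes from its own witness. The other belongs to $\Pi^\sigma(a)$; it is $P^\sigma$ if $a$ is the $\sigma$-top, and otherwise it comes from the witness of the next child with sign $\sigma$. Split both paths at the common vertex of $t^1$ and $t^2$. By induction, there are valid signings below $t^1$ and below $t^2$ with the prescribed types and the prescribed paths on both sides. Together with the signs of the children, they form a signing of type $\tau$. It is valid because $C(t)$ is the chosen witness for each child $t$, and it has $P^\sigma(e)=P^\sigma$ for both signs. \qed
\end{proof}

Lemmas~\ref{lem:faces} and~\ref{lem:indep} immediately give the following.

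\begin{lemma}\label{lem:root}
Let $e_1,e_2,e_3$ be the edges of $\rho$, in cyclic order. The graph $G$ has a planar realization if and only if there are types $\tau_1,\tau_2,\tau_3$ such that:
\begin{enumerate}[(i)]
\item some cycle $P_1P_2P_3$ with $P_i\in\Pi^-(e_i,\tau_i)$, traversed backward, is fillable; and
\item some cycle $P_1P_2P_3$ with $P_i\in\Pi^+(e_i,\tau_i)$ is enclosable.
\end{enumerate}
\end{lemma}

Negating all the signs reflects the drawing. Also, a reflection followed by a reversal preserves fillability. It follows by induction that $\Pi^-(e,\tau)=\Pi^+(e,-\tau)$, and that the relation ``fits in'' is invariant under negation. So it is enough to represent the sets $\Pi^+$, and to test the relation for children with sign $+$.

\subsection{Encoding the candidate paths}

A \emph{network} is an acyclic digraph in which every node is labeled by a vertex of $G$ and is placed at a point of the plane. Its size $|\mathcal N|$ is its number of nodes. A directed path \emph{spells} its sequence of labels. To \emph{link} a node $p$ to a node $q$ with the same label and position means to add an arc from $p$ to every out-neighbor of $q$.

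The \emph{table} of a network records, for each pair of nodes, the truth value $A(p,q)$ of the statement that some directed path from $p$ to $q$ has a fillable sequence of positions. By the definition of fillability,
\begin{equation}\label{eq:A}
A(p,q)\iff (p,q)\text{ is an arc, or }A(p,r)\wedge A(r,q)\text{ for some $r$ such that $p,r,q$ is clockwise.}
\end{equation}
Thus, if pairs are processed by increasing distance in a topological order, each entry takes $O(|\mathcal N|)$ time.

Suppose that $\mathcal N_1$ and $\mathcal N_2$ have designated start and end nodes and known tables. Their \emph{concatenation} is obtained by linking the end of $\mathcal N_1$ to the start of $\mathcal N_2$. Only the entries with $p\in\mathcal N_1$ and $q\in\mathcal N_2$ need to be computed, so its table is found in time
\begin{equation}\label{eq:concat}
O\bigl(|\mathcal N_1|\,|\mathcal N_2|\,(|\mathcal N_1|+|\mathcal N_2|)\bigr).
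\end{equation}

For each edge $e=(u,v)$, we construct a network $\mathcal N(e)$ with a sink labeled $v$ and, for each type $\tau$ of $e$, a source $[\tau]$ labeled $u$. The paths from $[\tau]$ to the sink spell exactly $\Pi^+(e,\tau)$. Every node is placed where its label lies in the drawing given by the all-plus signing, so that these paths are drawn as required.

Create the sources and the sink, and add an arc from $[\tau]$ to the sink whenever $\bot\in\Top^+(e,\tau)$. For each child $t$ of $e$, add one copy of $\mathcal N(t^2)$ and identify its sink with the sink of $\mathcal N(e)$. Call $t$ \emph{plain} if none of $e,t^1,t^2$ is thick, and proceed as follows.

\begin{itemize}
\item \emph{The child $t$ is not plain.} For each type $\tau_2$ of $t^2$, add a copy of $\mathcal N(t^1)$ and link its sink to the source $[\tau_2]$ of the copy of $\mathcal N(t^2)$. Whenever $t$ with type $(+,\tau_1,\tau_2)$ belongs to $\Top^+(e,\tau)$, link $[\tau]$ to the source $[\tau_1]$ of the copy made for $\tau_2$.
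\item \emph{The child $t$ is plain.} Then $e$ has the two types $+$ and $-$, and $t$ can appear in $\Top^+(e,\tau)$ only for $\tau=+$. For each type $\tau_1$ of $t^1$, add a network for $\Pi^+(t^1,\tau_1)$ and link the source $[+]$ of $\mathcal N(e)$ to its start. Link its end to every source $[\tau_2]$ of the copy of $\mathcal N(t^2)$ such that $t$ with type $(+,\tau_1,\tau_2)$ belongs to $\Top^+(e,+)$. If $\tau_1=+$, the added network is a copy of $\mathcal N(t^1)$, starting at its source $[+]$. Otherwise $\Pi^+(t^1,\tau_1)\subseteq\{t^1\}$, and two nodes with at most one arc suffice.
\end{itemize}
In both cases, correctness follows from~\eqref{eq:Pi} by induction. The point of the second case is that it uses only one copy of $\mathcal N(t^1)$.

\begin{lemma}\label{lem:size}
The network $\mathcal N(e)$ has $\Oh(n_e)$ nodes.
\end{lemma}

\begin{proof}
Apart from the copies of smaller networks, each $\mathcal N(f)$ has $\Oh(1)$ nodes. So it suffices to show that, for each edge $f$ of $G_e$, the recursion creates at most $2^{4k}$ copies of $\mathcal N(f)$ in $\mathcal N(e)$.

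Let $T$ be the set of triangles $t$ below $e$ such that $f$ is an edge of $G_{t^1}$. The number of copies is $2^b$, where $b$ is the sum of $|K(t^2)|$ over the triangles of $T$ that are not plain. The edges $t^2$ with $t\in T$ form a path from the head of $f$ to the head of $e$. The graphs $G_{t^2}$ are pairwise disjoint, except for the ends shared by consecutive edges of this path. Replacing each $t^2$ by the path given by~\eqref{eq:K} shows that $b\le\ell$.

Next, the triangles of $T$ lie on one root-to-leaf path of the tree, so every edge of $G$ belongs to at most two of them. Hence at most $2\theta$ of them are not plain, and~\eqref{eq:K} gives $b\le 2\theta+2\theta$. Thus $b\le4k$. \qed
\end{proof}

\subsection{The algorithm}

\paragraph{Proof of Theorem~\ref{th:algo}.}
We visit the edges bottom-up and compute each network $\mathcal N(e)$ together with its table. Suppose that this has been done for the edges below $e$. We perform three steps.

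\paragraph{Step A. Computing the relation ``fits in''.}
For each typed child $a$ of $e$, with triangle $t$ and type $(+,\tau_1,\tau_2)$, we build two networks. The \emph{outer} one spells $\Pi^+(a)$. It is the concatenation of $\mathcal N(t^1)$ and $\mathcal N(t^2)$, started at $[\tau_1]$ and $[\tau_2]$. The \emph{inner} one spells the paths of $\Pi^-(a)$ backward. To obtain it, start $\mathcal N(t^i)$ at $[-\tau_i]$, reflect it in the line through $t^i$, and reverse its arcs; this just transposes its table. Then concatenate the networks so obtained for $t^2$ and $t^1$, in this order. By~\eqref{eq:concat} and Lemma~\ref{lem:size}, this takes $\Oh(n_{t^1}n_{t^2}\,n)$ time per child. The outer network of $\bot$ is a single arc.

To test whether $a'$ fits in $a$, concatenate the outer network of $a'$ with the inner network of $a$. The paths from its start $p_0$ to its end $p_1$ spell exactly the candidate cycles. One of these cycles is fillable if and only if $A(p_0,p)$ holds for some in-neighbor $p$ of $p_1$. Over all types, this takes $\Oh(n_tn_{t'}\,n)$ time for each pair of children $t',t$, and $\Oh(n_t\,n)$ time for each pair $\bot,t$.

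\paragraph{Step B. Computing the sets $\Top^\sigma(e,\tau)$.}
Scan the $m$ children of $e$ in order. After $i$ of them, maintain all the pairs formed by the $+$-top and the $-$-top of an admissible labeling of the first $i$ children. One member of each pair is the $i$-th child, so there are $\Oh(m)$ pairs. A pair can be extended by a type of the next child exactly when its member of the same sign fits in that typed child. The final pairs determine the type of $e$ and both tops. This takes $\Oh(m^2)$ time.

\paragraph{Step C. Computing $\mathcal N(e)$ and its table.}
Construct $\mathcal N(e)$ as described above. A directed path between two nodes of one copy of a smaller network stays in that copy, so the corresponding entries are already known. Filling them in takes $\Oh(n_e^2)$ time. Any other pair that is joined by a path either involves one of the $\Oh(1)$ nodes outside the copies, or goes from a copy of $\mathcal N(t^1)$ to the copy of $\mathcal N(t^2)$ for some child $t$. There are $\Oh(n_e+\sum_t n_{t^1}n_{t^2})$ such pairs. Each is handled in $\Oh(n)$ time by~\eqref{eq:A}.

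\medskip
The products $n_{t^1}n_{t^2}$ and $n_tn_{t'}$ count pairs of edges of $G$. Over the whole traversal, each pair is counted at most once, at its lowest common ancestor in the tree. So these products sum to $O(n^2)$. The values $n_e$ and $n_t$ also sum to $O(n^2)$. Hence the traversal takes $\Oh(n^3)$ time.

It remains to check the conditions of Lemma~\ref{lem:root} for each of the $\Oh(1)$ triples of types. Condition~(i) is tested as in Step~A, by concatenating three reflected and reversed networks.

For condition~(ii), let $\mathcal M$ be the concatenation of the networks $\mathcal N(e_i)$, started at $[\tau_i]$. Concatenate two copies of $\mathcal M$. For a node $p$ of the first copy other than the start, let $p^*$ be its twin in the second copy. The paths from $p$ to $p^*$ are exactly the candidate cycles through $p$, traversed once from $p$. Call a pair $(p,q)$ with $A(p,q)$ \emph{rising} or \emph{falling} if the position of $q$ is, respectively, lexicographically larger or smaller than that of $p$. Condition~(ii) holds if and only if some $p^*$ can be reached from $p$ by a sequence of rising pairs followed by a sequence of falling pairs. Two transitive closures decide this in $\Oh(n^3)$ time.

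Finally, store a witness with every positive answer above. If Lemma~\ref{lem:root} is satisfied, the witnesses provide a type and two paths for each edge of $\rho$. The proof of Lemma~\ref{lem:indep} then assigns the signs top-down, visiting each edge once. At an edge $e$, the typed children $a^+$ and $a^-$ are found in $\Oh(n^2)$ time by following the two given paths in the networks of Step~A. The labeling and the paths for the children are read from the witnesses. The resulting drawing is planar by Lemma~\ref{lem:faces}, and the total time is $\Oh(n^3)$. \qed

\section{Conclusions and Open Problems}\label{sec:concl}

We determined the complexity of \FEPR{} for $2$-trees for every bound on the number of distinct lengths and on the number of triangles per edge: the problem is NP-hard when both bounds are at least three, and polynomial otherwise. We also showed that it is fixed-parameter tractable in the length of the longest path and in the number of thick edges. This settles the three questions of~\cite{source}.

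We do not know whether our running times are optimal. Is there a subcubic algorithm for maximal outerplanar graphs, as there is when the dual tree is a path? Can the factor $2^{O(\ell)}$ be replaced by $2^{o(\ell)}$? It would also be interesting to characterize the fixed triples of lengths for which the problem is NP-hard.

\end{document}
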